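# Short proofs of the k-mismatch theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clifford, Fontaine, Porat, Sach and Starikovskaya solved the $k$-mismatch problem deterministically in time $O(nk^2\log k/m+n\operatorname{polylog}m)$. They also solved it in a stream, with $O(k^2\operatorname{polylog}m)$ space and $O(\sqrt k\log k+\operatorname{polylog}m)$ worst-case time per letter. We give short proofs of both theorems, with slightly stronger bounds. The offline proof takes one page and needs no suffix tree and no split into periodic and aperiodic patterns. The streaming proof replaces dictionary matching by a periodicity lemma proved by double counting. The only non-elementary algorithm we use is the fast Fourier transform (FFT).

## 1. Introduction

Let $P$ be a pattern of length $m$ and $T$ a text of length $n$. Let $d(i)$ be the Hamming distance between $P$ and $T[i..i+m)$. The alignment $i$ is an *occurrence* if $d(i)\le k$. The *$k$-mismatch problem* is to output $d(i)$ at every occurrence and "No" at every other alignment. In the streaming version, each output is due before the next text letter arrives.

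**Theorem A.** *The $k$-mismatch problem can be solved deterministically in time*
$$O\Big(n\operatorname{polylog}m+\frac nm\min\big\{k^2,\;k\sqrt{m\log m}\big\}\Big).$$

**Theorem B.** *There is a randomised streaming algorithm for the $k$-mismatch problem that uses $O(k^2\operatorname{polylog}m)$ space and $O(\sqrt{k\log k}+\operatorname{polylog}m)$ worst-case time per letter. Each output is wrong with probability at most $1/m^2$.*

These imply Theorems 1.1 and 1.4 of [CFPSS16], which its authors single out as their most significant results. The appendix derives their other two theorems.

### Previous results and proofs

**Offline.** The proof in [CFPSS16] has two cases.

- If $P$ has no approximate period of length at most $k$, it filters the alignments with Karloff's algorithm [Kar93]. It verifies the survivors by "kangaroo jumps" [LV86], using a suffix tree with lowest common ancestor queries.
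- Otherwise it locates a compressible region of the text and solves $O(k^2)$ run-length encoded instances.

Gawrychowski and Uznański [GU18] kept this split and obtained the term $k\sqrt{m\log m}$. Chan, Golan, Kociumaka, Kopelowitz and Porat [CGKKP20] treated the periodic case with the finite differences of [CKP19], and reduced the additive term to $O(n)$ by randomisation. Their argument, run with Karloff's deterministic filter, is the simplest earlier proof I know. Charalampopoulos, Kociumaka and Wellnitz [CKW20] find the occurrences deterministically in time $O(n+nk^2\log\log k/m)$ without the FFT. They need a three-case structural analysis and string indexing data structures.

**Streaming.** The proof in [CFPSS16] builds a new approximation algorithm and a two-level reduction to exact matching. It relies on streaming dictionary matching [CFPSS15] and on an online $k$-mismatch algorithm [CS10].

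Clifford, Kociumaka and Porat [CKP19] reduced the space to $O(k\operatorname{polylog}m)$, with $O(\log\frac mk\,(\sqrt{k\log k}+\log^3m))$ time per letter. Their central tool encodes overlapping occurrences through majority letters along a chain of gcds, and a further matching algorithm decodes it. Golan, Kociumaka, Kopelowitz and Porat [GKKP20] give time–space trade-offs, using dictionary matching in many streams.

### What is new

The contribution is in the proofs. I do not improve on the later offline running times or on the space bound of [CKP19]. To my knowledge, the following two arguments are new.

1. **One verification procedure for all patterns (Section 2).** Finite differences along an approximate period $\ell$ were previously used only for $\ell=O(k)$. They work for every $\ell$ if we take $\ell$ to be the smallest gap between surviving alignments and compute only the residue classes that contain survivors. A larger $\ell$ creates more boundary terms, but leaves proportionally fewer survivors. The aperiodic case and its data structures disappear.

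2. **A double-counting periodicity lemma (Section 3).** This is a form of the dichotomy "few occurrences or almost periodic" of [BKW19, CKW20], proved from scratch in a few lines. It lets a static table of $O(k)$ sketches per prefix replace dictionary matching and the encoding of [CKP19].

The other ingredients are known. Each is credited and proved where it is used.

### Conventions

We use a word RAM and assume $1\le k\le m\le n$ and $m\ge2$. The notation $\tilde O$ hides factors polylogarithmic in $m$. As in [CFPSS16], a streaming algorithm may preprocess the pattern, and everything it retains counts towards its space.

A *$q$-break* of a string $X$ is a position $j$ with $0\le j<|X|-q$ and $X[j]\ne X[j+q]$. Let $b_X(q)$ be the number of $q$-breaks. We use two immediate facts.

- **(F1)** Changing $h$ letters of $X$ changes $b_X(q)$ by at most $2h$.
- **(F2)** If $X$ has at most $h$ mismatches with the text at each of the alignments $i$ and $i+q$, then $b_X(q)\le2h$. Indeed, $X[j+q]$ in the first alignment and $X[j]$ in the second face the same text letter.

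## 2. Proof of Theorem A

Cover the text by $O(n/m)$ overlapping windows of length at most $3m/2$ and treat each separately. We may thus assume $n\le3m/2$. By sorting, rename the letters as integers in $[0,3m)$.

**Step 1: filter** (after [Kar93]). Let $L=\lceil\log_2 3m\rceil$. For each of the first $2L$ primes $p$, reduce all letters modulo $p$ and compute the Hamming distance at every alignment, using one FFT convolution per residue [FP74]. Let $D(i)$ be the sum of these $2L$ distances. All this takes $\tilde O(m)$ time.

Two distinct letters agree modulo fewer than $L$ primes, so $L\,d(i)\le D(i)\le2L\,d(i)$. Call $i$ a *candidate* if $D(i)\le2Lk$. Every occurrence is a candidate, and every candidate has $d(i)\le2k$. It remains to compute $d(i)$ at the candidates. If there is at most one, do this directly.

**Step 2: take the smallest gap.** Let $\ell\le m/2$ be the smallest distance between two candidates, and let $R$ be the set of residues of the candidates modulo $\ell$. There are at most $1+m/(2\ell)\le m/\ell$ candidates, so
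$$|R|\le\min\{\ell,\;m/\ell\}\le\sqrt m.\tag{1}$$

Trim $T$ so that its length-$m$ prefix and suffix are the first and last candidates. By (F2), $b_P(\ell)\le4k$. By (F1), that prefix and that suffix have at most $8k$ $\ell$-breaks each. They overlap in at least $m/2\ge\ell$ positions, so $b_T(\ell)\le16k$.

**Step 3: take differences** (after [GU18, CKP19]). For a string $X$, let $X_j$ be the unit vector indexed by the letter $X[j]$, with $X_j=0$ outside the string. Put $\partial X_j=X_{j+\ell}-X_j$. For all integers $i$, define
$$M(i)=\sum_j\langle P_j,T_{i+j}\rangle,\qquad C(i)=\sum_j\langle\partial P_j,\partial T_{i+j}\rangle .$$
Then $d(i)=m-M(i)$ at every alignment. Expanding the inner product in $C(i)$ gives
$$M(i+\ell)=2M(i)-M(i-\ell)-C(i).\tag{2}$$
Also $M(i)=0$ for $i\le-m$. So the values of $C$ on the residue classes in $R$ give the values of $M$ on those classes, in $O(m)$ time.

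**Step 4: count pairs.** The vector $\partial X_j$ vanishes unless $j$ is an $\ell$-break or an *end*, by which we mean a position in $[-\ell,0)$ or $[|X|-\ell,|X|)$. Each residue class modulo $\ell$ contains exactly two ends of $X$.

Take a break or end $j$ of $P$ and a break or end $j'$ of $T$. This pair contributes $\langle\partial P_j,\partial T_{j'}\rangle$ to $C(j'-j)$, which takes constant time to add. We process the following pairs, once each.

- *All pairs of two breaks.* There are at most $64k^2$.
- *All pairs that contain an end and have $(j'-j)\bmod\ell\in R$.* To list them, choose the residue in $R$, and choose the other member of the pair in one of $O(\ell+k)$ ways. This fixes the class of the end and leaves two choices for it. By (1), there are $O(|R|(\ell+k))=O(m+k\sqrt m)$ such pairs.

This gives $C$ on every class in $R$. Since $k\sqrt m\le m+k^2$, a window costs $\tilde O(m)+O(k^2)$ time and $\tilde O(m)$ space. **This already proves Theorem 1.1 of [CFPSS16].**

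**The second bound** (after [Abr87, GU18]). Split the contribution of the pairs of two breaks by coordinates. If the letter $c$ is involved in $w_c$ breaks, then coordinate $c$ contributes a convolution of two arrays with $w_c$ nonzero entries in total. The cheaper of direct multiplication and the FFT costs $O(\min\{w_c^2,m\log m\})\le O(w_c\sqrt{m\log m})$. As $\sum_c w_c=O(k)$, the total is $O(k\sqrt{m\log m})$. ∎

## 3. A periodicity lemma

**Lemma 1.** *Let $X$ be a string, $b=b_X$ and $K\ge1$. Let $I$ be the set of integers in $[0,|X|/3]$, and let $A=\{s\in I: b(s)\le K\}$.*

*(a) If $q\le q'$ are in $I$, then $b(q'-q)\le2b(q)+2b(q')$.*

*(b) If $|A|\ge64K$, then all elements of $A$ are multiples of some positive $g\in I$ with $b(g)\le8K$.*

*Proof.* Call a position $j$ *early* if $j<|X|/3$, and *late* otherwise.

(a) Let $j$ be a $(q'-q)$-break. Compare its two letters with $X[j+q']$ if $j$ is early, and with $X[j-q]$ if $j$ is late. One of the comparisons exhibits a $q$-break or a $q'$-break. So there are at most $b(q)+b(q')$ such $j$ of each kind.

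(b) Fix $q\in I$ and $s\in A$. For a $q$-break $j$, put $j'=j+s$ if $j$ is early and $j'=j-s$ if $j$ is late. Then $j'$ is again a $q$-break, unless $X[j]\ne X[j']$ or $X[j+q]\ne X[j'+q]$. Each of these two exceptions occurs for at most $K$ early and $K$ late positions $j$. Hence at least $b(q)-4K$ ordered pairs of $q$-breaks are at distance $s$. Summing over $s\in A$ gives
$$|A|\,\big(b(q)-4K\big)\le b(q)^2 .$$
If $b(q)>8K$, the left side exceeds $32K\,b(q)$, and so $b(q)>32K$.

Thus $b$ takes no value in $(8K,32K]$ on $I$. By (a), the set $G=\{q\in I:b(q)\le8K\}$ is therefore closed under nonnegative differences. Its least positive element $g$ divides all its elements, and $A\subseteq G$. ∎

Using a gap to turn approximate symmetries into a group is a familiar device in additive combinatorics; compare [Fou77].

## 4. Proof of Theorem B

We follow the outline of [PP09, CKP19]: match an easy prefix of the pattern, then double its length repeatedly using sketches.

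We assume that letters are integers of size $m^{O(1)}$. A larger alphabet is first mapped into this range by universal hashing, which alters a given $d(i)$ with probability at most $m^{-3}$. Fix a prime field $\mathbb F$ whose size is a sufficiently large polynomial in $m$, and identify a string $X$ with the polynomial $\sum_jX[j]z^j$ over $\mathbb F$. The mismatches between two strings of equal length are then the terms of their difference.

### 4.1 Sketches

The next lemma is standard sparse recovery. It combines fingerprints [KR87], hashing modulo primes [PP09, CFPSS16] and the singleton test of invertible Bloom filters [EG11].

**Lemma 2.** *Polynomials of degree less than $2m$ have a random linear sketch of $\tilde O(k)$ words with the following properties.*

- *Adding a monomial takes $\tilde O(1)$ time.*
- *Adding two sketches, multiplying by $z^s$, and decoding each take $\tilde O(k)$ time.*
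- *For each fixed $F$, with probability at least $1-m^{-6}$, decoding returns $F$ if it has at most $2k$ terms, and "dense" otherwise.*

*Proof.* Choose a random $r\in\mathbb F\setminus\{0\}$. Choose $\Theta(\log m)$ primes independently at random among the first $4k\lceil\log_22m\rceil$ primes. For each chosen prime $p$, put the terms $f_jz^j$ of $F$ into buckets according to $j\bmod p$. For each bucket store
$$\alpha=\sum f_jr^j,\qquad\beta=\sum jf_jr^j.$$
Multiplication by $z^s$ rotates the buckets and maps $(\alpha,\beta)$ to $r^s(\alpha,\beta+s\alpha)$. The sum of the $\alpha$'s for one prime is $F(r)$.

To decode, let each bucket with $\alpha\ne0$ and $j=\beta/\alpha\in[0,2m)$ propose the term $\alpha r^{-j}z^j$. Let $F'$ be the sum of the distinct proposals. Return $F'$ if it has at most $2k$ terms and $F'(r)=F(r)$. Otherwise return "dense".

A bucket with one term proposes that term. For a bucket with several terms, $\beta-j\alpha$ is a nonzero polynomial in $r$ of degree less than $2m$ for every $j$, so with high probability the bucket proposes nothing. Thus, with high probability, $F'$ is the sum $F^*$ of the terms that are alone in some bucket. As $F^*$ does not depend on $r$, the final test detects $F^*\ne F$ with high probability.

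If $F$ has at most $2k$ terms, a random prime isolates a given term with probability at least $1/2$, because a difference of exponents has at most $\log_22m$ prime factors. In that case $F^*=F$ with high probability. Large enough constants make the total error at most $m^{-6}$. ∎

### 4.2 Starting and doubling

Put $B=k^2$. A *matcher* for a string $U$ reads the text in blocks of $B$ letters, using $\tilde O(B)$ space and $\tilde O(B)$ time per block. After each block it reports the occurrences of $U$ that end in the block, with their distances. For the first such occurrence $i$, it also reports the difference $T[i..i+|U|)-U$.

**Lemma 3.** *If $|U|\ge3B$ and $b_U(\ell)\le17k$ for some $1\le\ell\le k$, then $U$ has a deterministic matcher.*

*Proof* (after [CFPSS16, CKP19]). Between blocks, keep the last $\ell$ letters of the text and its last $20k$ $\ell$-breaks, with their letters. Given a new block, let $Y$ be the part of the text from the oldest kept break to the letter that creates the $20k$-th new break. If either side has fewer than $20k$ breaks, extend $Y$ to the start of the text or the end of the block, respectively. By (F1), an occurrence of $U$ contains at most $19k$ breaks. So every occurrence ending in the block lies inside $Y$.

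We know the last $\ell$ letters of $Y$ and its $O(k)$ breaks. Along each residue class modulo $\ell$, the string $Y$ is constant between breaks. Hence we know all the $O(k)$ nonzero vectors $\partial Y_j$. We store $U$ in the same form.

Define $M$ and $C$ for $U$ and $Y$ as in Step 3. We need $M$ at no more than $B$ consecutive alignments. Unrolling (2) gives
$$M(i)=-\sum_{t\ge1}t\,C(i-t\ell).$$
Use this formula for the first $2\ell$ alignments and (2) for the rest. Each of the $O(k^2)$ pairs of nonzero vectors contributes to one value of $C$ and to at most two of the initial values of $M$. The time is therefore $O(B)$.

To get the difference at the first occurrence, merge the break lists of $U$ and $Y$ class by class. This takes $\tilde O(k)$ time. ∎

Call $U$ *aperiodic* if $b_U(q)>16k$ for all $1\le q\le k$. Every extension of an aperiodic string is aperiodic.

**Lemma 4.** *Let $U$ be an aperiodic prefix of $V$, where $3B\le|U|<|V|\le\min\{2|U|,m\}$. Assuming that sketches decode correctly, a matcher for $U$ yields a matcher for $V$. The additional space and time per block are $\tilde O(B)$.*

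*Proof.* **The table.** Apply Lemma 1 to $U$ with $K=2k$. If $|A|<128k$, let $S=A$. Otherwise let $S$ be the set of multiples of $g$ in $I$. In both cases $0\in A\subseteq S$. The difference $q$ of two consecutive elements of $S$ has $b_U(q)\le16k$, so $q>k$.

Cut $U[0..\max S)$ at the elements of $S$. The pieces form $O(k)$ runs of equal consecutive pieces. In the first case there are only $O(k)$ pieces. In the second, a piece differs from the next only if it contains a $g$-break.

For each run, store the sketch of its piece, the piece's length and its multiplicity. Also store the sketches of $U$ and $V$. This table takes $\tilde O(k^2)$ space. It generates the sketches of $U[0..s)$ for successive $s\in S$ in $\tilde O(k)$ time each.

**The stream.** Group the blocks into *epochs* of $\lfloor|U|/(3B)\rfloor$ blocks. An epoch has between $|U|/6$ and $|U|/3$ letters. Let $i$ be the first occurrence of $U$ ending in an epoch. By (F2), every occurrence of $U$ ending in that epoch has the form $i+s$ with $s\in S$.

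When $i$ is reported, start a process that tests $V$ at all the alignments $i+s$, $s\in S$, at which $U$ would end in this epoch. Every occurrence of $V$ is an occurrence of $U$, so some process tests it.

The process obtains the sketch of $T[i..i+|U|)$ from the sketch of $U$ and the reported difference. It then appends the subsequent text letters. On reaching length $s+|V|$, it decodes the sketch of
$$F=T[i..i+s+|V|)-U[0..s)-z^sV.\tag{3}$$
At most $k$ terms of $F$ have degree less than $s$, since $i$ is an occurrence of $U$. The remaining terms are $z^s$ times the difference for $V$ at alignment $i+s$. So if $F$ is dense, $i+s$ is not an occurrence of $V$. Otherwise we read off the distance and the difference.

A process lasts for at most $4|U|/3$ letters, so $O(1)$ processes are active in any block. In that block, each appends at most $B$ letters and makes at most $B/k+1$ tests of cost $\tilde O(k)$. ∎

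### 4.3 The algorithm

As in [CFPSS16], split $P$ into a head and a tail. If $m\ge5B$, the tail is the last $2B$ letters and the head $H$ is the rest. Otherwise the tail is all of $P$.

**The head.** Let $U$ be the shortest aperiodic prefix of $H$ of length at least $3B$, or $U=H$ if there is none.

- If $|U|=3B$, we get a matcher for $U$ by running Theorem A on the last $4B$ letters after each block. The required difference is computed directly.
- Otherwise $U$ without its last letter is not aperiodic. Then $b_U(\ell)\le16k+1$ for some $1\le\ell\le k$, and Lemma 3 gives a matcher.

Apply Lemma 4 $O(\log m)$ times, doubling the prefix until it is $H$. Spread the work for each block evenly over the arrival of the next block. This costs $\tilde O(1)$ worst-case time per letter. It delays each result by fewer than $2B$ letters, so the result is ready when the output for $P$ is due.

**The tail** (by the scheduling of [CEPP11]). Compare the last two letters of $P$ directly. For $\lambda=2,4,8,\dots$, form a piece from the $\lambda$ letters of the tail that precede its last $\lambda$ letters. The leftmost piece may be shorter.

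After every $\lambda/2$ text letters, run Theorem A on this piece and its $\lambda/2$ newest alignments. Spread the work over the next $\lambda/2$ letters. The delay is less than $\lambda$, so again each result is ready in time.

For a piece of length $\mu$ we may use the threshold $\min\{k,\mu\}$. Its cost per letter is then
$$\tilde O(1)+O\Big(\min\{k,\mu\}\sqrt{(\log\mu)/\mu}\Big).$$
Over powers of two, the second term decays geometrically on both sides of $\mu\approx k$. All the pieces together therefore cost $O(\sqrt{k\log k})+\tilde O(1)$ time per letter.

**The output.** Add the distances of the head and of the parts of the tail. Answer "No" if any part does so or if the sum exceeds $k$. The total space, including buffers for delayed letters and results, is $\tilde O(k^2)$.

**The error probability.** The time and space bounds hold even if a decoding fails. In Lemma 4, the answer for $V$ at alignment $x$ is correct provided that:

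- the answers for $U$ at the alignments in $(x-|U|/3,\,x]$ are correct, and
- the polynomials (3) with $i$ in this range decode correctly.

The lengths $|U|$ over all applications sum to less than $2m$. By induction, the output at $x$ is correct if the polynomials (3) with $x-m<i\le x$ decode correctly in every application. There are at most $m^3$ of these polynomials, and they do not depend on the randomness of the sketch. Including the hashing of the alphabet, the error probability is at most $m^3\cdot m^{-6}+m^{-3}\le m^{-2}$. ∎

## Appendix: the other two theorems of [CFPSS16]

Neither is used above. The head costs only $\tilde O(1)$ time per letter, so in each case we need only change the treatment of the tail.

**Theorem 1.3 of [CFPSS16].** *With $\tilde O(k^2/\varepsilon^2)$ space and $\tilde O(1/\varepsilon^2)$ worst-case time per letter, one can output either an integer in $[d(i),(1+\varepsilon)d(i)]$ or, only when $d(i)>k$, "No". The error probability is at most $1/m^2$.*

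*Proof.* We may assume $1/(2m)\le\varepsilon\le1$. In Step 1 use the first $L+N$ primes, where $N=\lceil L/\varepsilon\rceil$. This takes $\tilde O(1/\varepsilon^2)$ convolutions and gives $d(i)\le\lfloor D(i)/N\rfloor\le(1+\varepsilon)d(i)$. Use this estimate in place of Theorem A on each piece of the tail. Output the sum over all parts, unless the head answers "No". ∎

**Theorem 1.2 of [CFPSS16].** *The $k$-mismatch problem can be solved online in $\tilde O(k^2)$ space and total time $O(nk^2\log k/m)+\tilde O(n)$, with error probability at most $1/m^2$.*

*Proof.* The tail has length $\Theta(\min\{m,k^2\})$. So it suffices to run Section 2 online within the stated time and $\tilde O(m)$ space. The piecewise estimates above, with $\varepsilon=1$, identify candidates online.

In each window, evaluate the first candidate directly and let $\ell$ be the first gap. Whenever a gap smaller than $\ell/2$ appears, reset $\ell$ to that gap and restart Steps 3 and 4 with $R$ empty. Between restarts the candidates are at least $\ell/2$ apart, so (1) holds up to a constant factor.

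By (2), $M(i)$ depends only on $C(i-\ell),C(i-2\ell),\dots$, and these involve no text beyond position $i+m-1$. In particular, the right ends of $T$ are never needed. When candidate $i$ arrives, add its residue to $R$ and process the pairs of Step 4 that arise from new text breaks or from a new residue. Then continue (2) along the class of $i$.

Each pair is processed once between restarts, and there are $O(\log m)$ restarts. Apart from the filter, a window thus costs $O((m+k^2)\log m)=O(m\log m+k^2\log k)$. ∎
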